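\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\title{Existence of chaotic magnetic field reversals\\ in the equations of magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equations of incompressible magnetohydrodynamics on the three-torus admit a self-sustained magnetic field with chaotic polarity reversals. For any viscosity and resistivity there is an open set of time-independent forces for which the equations have an attractor of Lorenz type. On this attractor the magnetic energy is nearly constant, and long epochs of steady polarity are interrupted by an irregular sequence of reversals and excursions. The attractor is obtained from a criterion of Shilnikov, so only two orbits have to be examined. The proof does not use a computer.
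\end{abstract}

\section{Introduction and main results}

We answer a question that goes back to the early years of dynamo theory: can a steadily driven conducting fluid, with no noise and no external magnetic field, generate a field that keeps reversing its polarity in a chaotic way? We prove that it can, and that this behaviour survives small changes of the initial data and of the driving force.

The equations of magnetohydrodynamics (MHD) are
\begin{equation}\label{mhd}
\begin{aligned}
\partial_t u+u\cdot\nabla u+\nabla p&=\nu\Delta u+b\cdot\nabla b+f(x),\\
\partial_t b&=\eta\Delta b+\curl(u\times b),\qquad \dv u=\dv b=0,
\end{aligned}
\end{equation}
where $u$ is the velocity, $b$ is the magnetic field and $\nu,\eta>0$. We work on $\mathbb T^3=(\R/2\pi\mathbb Z)^3$, and $u,b,f$ have zero mean. The equations are invariant under the change of polarity $b\mapsto-b$.

The field of the Earth keeps its polarity for long periods. At irregular times it undergoes a reversal, or an excursion after which the old polarity is restored. Since the work of Rikitake \cite{Rik}, deterministic dynamics has been proposed as an explanation. The evidence comes from low-order models \cite{Rik,Robb,MPR,PFDV}, from simulations \cite{GR} and from experiment \cite{VKS}. The rigorous theory of \eqref{mhd} has dealt mainly with the growth of a weak field, both in a given flow \cite{Bac,Her,Chi,Rob} and as a nonlinear instability \cite{GV}. These results do not say what the field does after it has grown.

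The construction of strange attractors for the equations of hydrodynamics and their relatives is one of Yudovich's problems \cite{Yud}. The closest results concern fluids without a magnetic field. Vakulenko \cite{Vak} obtained strange attractors for the Boussinesq equations with specially chosen sources, and Cadiot \cite{Cad} recently gave a computer-assisted proof of a horseshoe in the Kolmogorov flow. To our knowledge, it has not been proved before that \eqref{mhd} has a chaotic attractor with $b\ne0$, or that a self-sustained field can reverse irregularly.

Our strategy is that of Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ}. They find homoclinic loops in a polynomial normal form and estimate one number along them. They then conclude from Shilnikov's criterion that the normal form, and every system close to it, has a Lorenz attractor. We apply this scheme to a different normal form, in which the two polarities are identified. One of its loops represents an excursion and the other a reversal.

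\subsection{Lorenz attractor}

We use the model of Afraimovich, Bykov and Shilnikov \cite{ABS}; see also \cite{CTZ,OT}. Consider a smooth flow on a three-dimensional manifold, with a saddle $O$ whose eigenvalues satisfy
\[
\gamma>0>-\alpha>\lambda_3,\qquad \alpha<\gamma .
\]
Let $D$ be a rectangular cross-section with coordinates $(x,y)$, which meets the local stable manifold of $O$ along $x=0$. Suppose that the return map $(\bar x,\bar y)=(F(x,y),G(x,y))$ takes $D\setminus\{x=0\}$ into the interior of $D$. Its limits as $x\to\pm0$ are the points where the unstable separatrices $\Gamma_\pm$ of $O$ first meet $D$. The hyperbolicity conditions of the model, in the supremum norm, are
\begin{equation}\label{abs}
\|F_x^{-1}\|<1,\quad \|G_y\|<1,\quad
\|G_xF_x^{-1}\|\,\|F_y\|<(1-\|F_x^{-1}\|)(1-\|G_y\|).
\end{equation}
They persist under small smooth perturbations of the flow. They yield a contracting invariant foliation of $D$, and the quotient of the return map is an expanding map of an interval.

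\begin{theorem}[\cite{ABS,Wil}]\label{th:abs}
Assume \eqref{abs}. Assume also that the quotient map expands by a factor greater than $\sqrt2$, and that its orbits eventually enter, and remain in, the interval bounded by its two one-sided limits at $0$. Then the orbits through $D$ tend to a compact, asymptotically stable, transitive invariant set. This set contains $O$, saddle periodic orbits are dense in it, and each of its orbits has a positive maximal Lyapunov exponent.
\end{theorem}

We call this set a \emph{Lorenz attractor}.

\subsection{Shilnikov criterion}

Consider a smooth family of flows with a saddle whose eigenvalues are $\gamma>0>-\alpha>\lambda_3$. Denote by $e^u$ and $e^l$ the eigenvectors for $\gamma$ and $-\alpha$. Suppose that the following holds at some parameter value.
\begin{enumerate}
\item Both separatrices $\Gamma_\pm$ are homoclinic loops, and they enter $O$ along $e^l$ from the same side.
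\item We have $\alpha=\gamma$. The ratio $\alpha/\gamma$ and the splittings of the two loops can be varied independently.
\item The separatrix values satisfy $0<A_\pm<1$.
\end{enumerate}
The separatrix values are defined as follows. Along each loop, the linearised flow acting on area elements has a unique solution that tends to $e^u\wedge e^l$ as $t\to-\infty$. The limit of this solution as $t\to+\infty$ is $A_\pm\,e^u\wedge e^l$.

\begin{theorem}\label{th:shil}
Assume conditions 1--3, and let $s_\pm\in(\sqrt2,2)$ satisfy $s_+/s_-=A_+/A_-$. Then there are parameter values, tending to the given one, for which the flow has a Lorenz attractor. In this limit the attractor shrinks to the two loops, the minimal return time tends to infinity, and the first component of the rescaled return map converges uniformly to
\begin{equation}\label{pl}
\bar x=s_\pm x\mp1\qquad(\pm x>0).
\end{equation}
\end{theorem}

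The criterion is due to Shilnikov \cite{Sh}, and versions without symmetry appear in \cite{Rob00,MPS}. We include the short argument of \cite{OT}, because we need \eqref{pl}.

\begin{proof}
Put $\alpha/\gamma=1-\epsilon$. On a section transverse to $e^l$ and close to $O$, the return map for $\pm\xi>0$ has the form
\[
\bar\xi=\xi_\pm\pm A_\pm|\xi|^{1-\epsilon}+r_1,\qquad
\bar y=y_\pm+B_\pm|\xi|^{1-\epsilon}+r_2,
\]
see \cite[Section 13.8]{SSTC} and \cite{OT}. Here $\xi_\pm$ are the splitting parameters and the coefficients are continuous in the parameters. The remainders satisfy $r_i,\partial_yr_i=o(|\xi|^{1-\epsilon})$ and $\partial_\xi r_i=o(|\xi|^{-\epsilon})$, uniformly in the parameters.

Take $\xi_\pm=\mp\chi$, where $\chi=(A_+/s_+)^{1/\epsilon}$ and $A_+$ is evaluated at the given parameter value. Then $\chi\to0$ as $\epsilon\to+0$. Put $\xi=\chi x$ and fix $x_0$ with $1<x_0<1/(\max s_\pm-1)$. For $|x|\le x_0$ we obtain
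\[
F=\mp1\pm s_\pm|x|^{1-\epsilon}(1+o(1)),\qquad F_x\ge s_\pm-o(1),\qquad
F_y,\ G_y,\ G_xF_x^{-1}=o(1).
\]
So a rectangle $|x|\le x_0$, $|y|\le y_0$ is mapped into its interior, and \eqref{abs} holds. The quotient map expands by at least $\min s_\pm-o(1)$. Moreover, for some $c>0$,
\begin{equation}\label{drift}
\bar x\le x-c\ \text{ for }x>0,\qquad \bar x\ge x+c\ \text{ for }x<0 .
\end{equation}
Hence Theorem \ref{th:abs} applies. The remaining claims follow from $|\xi|\le x_0\chi\to0$.
\end{proof}

\subsection{Chaotic reversals}

Let $\|\cdot\|$ be the $L^2$ norm. Given a field $b_*\ne0$, we say that $b$ has \emph{polarity} $\pm$ if $\|b\mp b_*\|<\frac14\|b_*\|$. A \emph{reversal} is a passage from one polarity to the other. An \emph{excursion} is a passage from polarity $\pm$ back to the same polarity, during which $\|b\mp b_*\|$ exceeds $\frac12\|b_*\|$ but the opposite polarity is not attained.

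\begin{theorem}\label{th:main}
Let $\nu,\eta,\theta>0$ and $n\in\mathbb N$. There is a non-empty $L^2$-open set of forces $f$, containing trigonometric polynomials, for which \eqref{mhd} has steady states $(U,0)$ and $(u_*,\pm b_*)$, with $b_*\neq 0$, and a compact asymptotically stable invariant set $\mathcal A$ with the following properties. Denote by $\mathcal U$ the basin of $\mathcal A$, which is open in $H^1$.
\begin{enumerate}
\item[(a)] The flow $U$ is an asymptotically stable solution of the Navier--Stokes equations, and $(U,0)$ lies in the closure of $\mathcal U$.
\item[(b)] The set $\mathcal A$ is symmetric under $b\mapsto-b$ and lies on a three-dimensional invariant manifold. After the identification $(u,b)\sim(u,-b)$ it is a Lorenz attractor, with saddle $(u_*,\pm b_*)$.
\item[(c)] Every solution from $\mathcal U$ eventually satisfies $\big|\|b\|-\|b_*\|\big|<\theta\|b_*\|$. The set of times at which $\min_\pm\|b\mp b_*\|<\theta\|b_*\|$ has lower density at least $1-\theta$.
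\item[(d)] Every solution from $\mathcal U$ undergoes infinitely many reversals and infinitely many excursions, unless it lies on the codimension-one stable manifold of one of the saddles $(u_*,\pm b_*)$. Every sequence of $n$ consecutive events, each a reversal or an excursion, occurs for some solution from $\mathcal U$.
\end{enumerate}
\end{theorem}

By (a), the chaos is not inherited from the fluid: it is produced by the magnetic field, which can grow from an arbitrarily weak seed. As in the classical existence theorems for kinematic dynamos, the driving is specially constructed. We make no claim about convection in a rotating sphere.

\subsection{Main steps of the proof}\label{sec:steps}

Let $n_1,n_2,n_3$ be the standard basis of $\R^3$. For $m\in\R^3$ put
\begin{gather*}
H=\tfrac12\big(m_1^3+m_3(m_2^2-m_1^2)\big),\qquad \rho=|m|^2-1,\qquad \kappa(m)=\kappa_1m_1+\kappa_2m_2,\\
Y_0=|m|^2m_2n_2-m_2^2m,\qquad Y_p=|m|^2m_pn_3-m_pm_3m\quad(p=1,2),\\
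V=\nabla H\times m-dY_0+\mu_1Y_1+\mu_2Y_2 .
\end{gather*}
The cubic field $V$ is tangent to the spheres $|m|=\mathrm{const}$. Our normal form is
\begin{equation}\label{model}
\dot m=V(m)-\tfrac{\alpha}{2}\rho\, m+\beta(m_1^2+m_2^2)\,m+\rho\,\kappa(m)\,n_3 .
\end{equation}
It contains only linear and cubic terms, so it defines a flow on $(\R^3\setminus\{0\})/\pm$. The point $O=n_3$ is an equilibrium. One eigenvalue is $-\alpha$, with eigenvector $n_3$. The other two are those of
$\left(\begin{smallmatrix}0&1\\1&-d\end{smallmatrix}\right)$, namely $\gamma=(\sqrt{d^2+4}-d)/2$ and $-1/\gamma$. For $d>0$ we have $\gamma<1$, so $-1/\gamma<-\gamma$.

For $d=\mu=0$ the field $V$ has two orbits on the unit sphere in the level $H=0$: an orbit $\Gamma_1$ from $O$ to $O$, and an orbit $\Gamma_2$ from $O$ to $-O$. Both are homoclinic loops in the quotient.

\begin{theorem}\label{th:loops}
Fix a small $d>0$ and put $\alpha=\gamma$. For all small $\kappa$ and $\beta>0$ there is $\mu$ for which the quotient flow of \eqref{model} satisfies conditions 1 and 2. The two loops tend to $\Gamma_1$ and $\Gamma_2$ as $d,\kappa,\beta\to0$.
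\end{theorem}

\begin{theorem}\label{th:sep}
In Theorem \ref{th:loops} one can choose $\kappa$ and $\beta$ arbitrarily small so that $0<A_\pm<1$ and $A_+/A_-$ is arbitrarily close to $1$.
\end{theorem}

These theorems are proved in Sections \ref{sec:hom} and \ref{sec:sep}. The link with \eqref{mhd} is given by the fields
\begin{equation}\label{abc}
e_1=(0,\sin x_1,\cos x_1),\quad e_2=(\cos x_2,0,\sin x_2),\quad e_3=(\sin x_3,\cos x_3,0),
\end{equation}
and their combinations $e(m)=m_1e_1+m_2e_2+m_3e_3$.

\begin{theorem}\label{th:real}
Let $\nu,\eta,\theta>0$ and $r\in\mathbb N$. Let $\Lambda^0$ be a $3\times3$ matrix and $C^0$ a homogeneous cubic vector field on $\R^3$. Then there are a trigonometric polynomial $f$ and $\varepsilon>0$ for which \eqref{mhd} has a locally invariant $C^r$ manifold, parametrised by $|m|<2$, with the following properties.
\begin{enumerate}
\item[(i)] The symmetry $b\mapsto-b$ acts as $m\mapsto-m$. The point $m=0$ is a steady state $(U,0)$, and $U$ is asymptotically stable for the Navier--Stokes equations.
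\item[(ii)] The manifold attracts nearby solutions exponentially, with asymptotic phase, and $\|b/\varepsilon-e(m)\|<\theta$ on it.
\item[(iii)] After a constant rescaling of time, the vector field on the manifold is $\theta$-close in $C^r$ to $\Lambda^0m+C^0(m)$.
\end{enumerate}
The same holds for all forces that are $L^2$-close to $f$.
\end{theorem}

Theorem \ref{th:real} is proved in Section \ref{sec:mhd}. The idea of realising a given vector field on an invariant manifold of a parabolic equation is taken from Pol\'a\v cik \cite{Pol} and Vakulenko \cite{Vak}. The point specific to MHD is that the fields $e(m)$ exert no Lorentz force. The cubic terms therefore vanish in the unperturbed problem, and they can be shaped by small perturbations.

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $d,\kappa,\beta$ small, as in Theorems \ref{th:loops} and \ref{th:sep}. Apply Theorem \ref{th:shil} with $s_\pm$ close to $2$ and $\epsilon$ small. This gives a Lorenz attractor of the quotient flow, close to $\Gamma_1\cup\Gamma_2$. It persists under $C^r$-small odd perturbations of \eqref{model}, for $r$ large. Theorem \ref{th:real}, with a sufficiently small tolerance, realises such a perturbation in \eqref{mhd}. Let $\mathcal A$ be the preimage of the attractor. By (ii) it is asymptotically stable for \eqref{mhd}, and every solution in its basin is asymptotic to a solution on the manifold. This proves (b).

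In \eqref{model} the origin is a repeller, and the segment from $0$ to $O$ is an orbit that tends to $O$. So the basin of the attractor meets a small repelling neighbourhood of $0$. This property is open, and together with (i) it gives (a).

The loops are close to the unit sphere, and the fields \eqref{abc} are orthonormal. This gives the first claim of (c). Between two returns to the section, the time spent outside a fixed neighbourhood of $\pm O$ is bounded uniformly in $\epsilon$, whereas the return time tends to infinity as $\epsilon\to0$. This gives the second claim.

Along $\Gamma_1$ the coordinate $m_3$ decreases from $1$ to $1/\sqrt2$ and then returns to $1$. Along $\Gamma_2$ it decreases from $1$ to $-1$ (see Section \ref{sec:hom}). So a return with $x>0$ is an excursion, and a return with $x<0$ is a reversal. An orbit that does not tend to $\pm O$ returns infinitely often, and by \eqref{drift} the sign of $x$ changes infinitely often. Finally, for $s_\pm=2$ each word of $n$ signs is the itinerary of an open interval under \eqref{pl}. All these words persist for maps close to this one. This proves (d).
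\end{proof}

\section{Some notations}

Rescaling $u,b,t,f$, we assume from now on that $\eta=1$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product with respect to normalised measure. We write $\PP$ for the orthogonal projection onto divergence-free fields of zero mean, and $[X]$ for a field $X$ minus its mean. Dot and cross products of complex vectors are bilinear. An operator is called \emph{stable} if its spectrum lies in the open left half-plane.

Put $e_p'=\partial_pe_p$. The six fields $e_p,e'_p$ form an orthonormal basis of the space $E$ of solutions of $\curl e=e$. We denote by $Q$ the orthogonal projection onto $E^\perp$.

For $s\in\R$, let $X^s$ be the space of divergence-free fields of zero mean with
\[
\|u\|_s=\sum_{\xi\ne0}|\xi|^s|\hat u(\xi)|<\infty .
\]
Products are continuous in the norm $\|\cdot\|_0$, and $X^s$ is compactly embedded in $X^{s'}$ for $s>s'$.

\section{Establishing homoclinics}\label{sec:hom}

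\subsection{Loops on the sphere}

On the unit sphere, $V_0=\nabla H\times m$ is Hamiltonian with Hamiltonian $H$. In the projective plane, $H=0$ is a nodal cubic with the parametrisation
\[
\big(1-\tau^2:\ \tau(1-\tau^2):\ 1\big).
\]
The node corresponds to $\tau=\pm1$. If $V_0=0$ at a point of this curve, then $\nabla H$ is parallel to $m$, and Euler's identity gives $\nabla H=0$. So $\pm O$ are the only equilibria on it.

The arc $|\tau|<1$ is the orbit $\Gamma_1$. It leaves $O$ in the direction $n_1+n_2$ and returns to $O$. The arc $|\tau|>1$ is the orbit $\Gamma_2$. It leaves $O$ in the opposite direction, passes through $-n_2$, and arrives at $-O$. The behaviour of $m_3$ used in Section \ref{sec:steps} follows from
\[
m_3^{-2}=1+(1-\tau^2)^2(1+\tau^2).
\]

The reflection $m_2\mapsto-m_2$ reverses the time of $V_0$. Put $t=0$ at the midpoint of each orbit, and write $H_3=\partial H/\partial m_3=\frac12(m_2^2-m_1^2)$. Then:
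\begin{itemize}
\item On $\Gamma_1$ we have $|m_2|<m_1$ and $H_3<0$. The function $m_1$ is even in $t$, and $m_2$ is odd and positive for $t<0$.
\item On $\Gamma_2$ we have $|m_1|<-m_2$ and $H_3>0$. The function $m_2$ is even in $t$, and $m_1$ is odd and negative for $t<0$.
\end{itemize}
On both orbits $m\cdot\nabla H=3H=0$. Hence $dH(Y_p)=m_pH_3=O(e^{-3|t|})$ for $p=1,2$.

\begin{lemma}\label{lem:J}
For $s=0$ and $s=1$, the $2\times2$ matrix
\[
J_{jp}(s)=\int_{\Gamma_j}e^{-st}\,dH(Y_p)\,dt
\]
is invertible.
\end{lemma}

\begin{proof}
By the parities above,
\begin{align*}
|J_{11}|&=\int_{\Gamma_1}\cosh(st)\,|m_1H_3|\,dt\ >\ \int_{\Gamma_1}|\sinh(st)|\,|m_2H_3|\,dt=|J_{12}|,\\
|J_{22}|&=\int_{\Gamma_2}\cosh(st)\,|m_2H_3|\,dt\ >\ \int_{\Gamma_2}|\sinh(st)|\,|m_1H_3|\,dt=|J_{21}|.
\end{align*}
So the matrix is strictly diagonally dominant.
\end{proof}

By Melnikov's formula, $J(0)$ is the derivative of the two splittings with respect to $(\mu_1,\mu_2)$, up to non-zero factors in its rows. By the implicit function theorem, for each small $d$ there is $\mu=O(d)$ for which $V$ has both connections on the sphere. The two splittings are still independent functions of $\mu$ there.

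\subsection{Proof of Theorem \ref{th:loops}}

Fix a small $d>0$ and put $\alpha=\gamma$. Equation \eqref{model} gives
\begin{equation}\label{rho}
\dot\rho=(-\alpha+q)\rho+\beta\sigma,\qquad q=-\alpha\rho+2m_3\kappa(m),\qquad \sigma=2(m_1^2+m_2^2)|m|^2 .
\end{equation}
For $\beta=0$ the unit sphere is invariant and the flow on it is $V$, whatever $\kappa$ and $\alpha$ are. The local stable manifold of $O$ is transverse to the sphere. So the splittings of the two loops in $\R^3$ are also independent functions of $\mu$. By the implicit function theorem, both loops persist for some $\mu=\mu(d,\kappa,\beta)$. The eigenvalue $\gamma$ depends only on $d$, so $(\alpha,\mu_1,\mu_2)$ provide the unfolding required in condition 2.

Along each loop $q$ is integrable. Also $\sigma>0$, and $\sigma=O(e^{-3\alpha|t|/2})$ uniformly in small $\beta$. Since $\rho\to0$ as $t\to-\infty$, the linear equation \eqref{rho} gives
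\begin{equation}\label{M}
\lim_{t\to+\infty}e^{\alpha t}\rho(t)=\beta M_j,\qquad
M_j=\int_{\R}e^{\alpha s}\sigma(s)\exp\Big(\int_s^\infty q\Big)\,ds>0,
\end{equation}
where $j=1,2$ labels the loop. The numbers $M_j$ are continuous in $(\kappa,\beta)$, including at $\beta=0$. Thus for $\beta>0$ both loops enter the saddle along the radial eigenvector, from outside the sphere. This is condition 1. \qed

\section{Computation of the separatrix values}\label{sec:sep}

We now prove Theorem \ref{th:sep}. We write $A_1=A_+$ and $A_2=A_-$, and at the end of the second loop we identify $-O$ with $O$.

\subsection{Behaviour for $t\to\pm\infty$}

Normalise time on the $j$th loop so that $m(t)=O\pm e^{\gamma t}(e^u+o(1))$ as $t\to-\infty$. The coefficients of the variational equation converge exponentially at both ends, and the limiting eigenvalues $\gamma,-\gamma,-1/\gamma$ are distinct. So the variational equation has a solution $\zeta$, unique up to adding a multiple of $\dot m$, with
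\[
\zeta(t)=e^{-\gamma t}(n_3+o(1))\qquad(t\to-\infty).
\]
For some number $I_j$, which is continuous in $(\kappa,\beta)$,
\[
\zeta(t)=e^{\gamma t}(I_je^u+o(1))\qquad(t\to+\infty).
\]
By \eqref{M}, $\dot m=-\frac12\gamma e^{-\gamma t}(\beta M_jn_3+o(1))$ as $t\to+\infty$. Comparing the limits of $\dot m\wedge\zeta$ at the two ends, we get
\begin{equation}\label{A}
A_j=\pm\tfrac12\beta M_jI_j,
\end{equation}
with a sign that depends only on $j$.

\subsection{The coefficients $I_j$ at $\beta=0$}

Let $\beta=0$, so that the loops lie on the sphere and do not depend on $\kappa$. The unit vector $\hat m=m/|m|$ satisfies
\[
\dot{\hat m}=(1+\rho)V(\hat m)+\rho\,(\kappa_1Y_1+\kappa_2Y_2)(\hat m).
\]
By \eqref{rho}, the variation of $\rho$ along $\zeta$ is
\[
\delta\rho=2e^{-\gamma t}\exp\int_{-\infty}^t2m_3\kappa(m)\,ds .
\]
Let $\omega$ be the area form of the sphere and let $\dv V$ be the divergence on the sphere. The function $W=\omega(V,\delta\hat m)$ satisfies
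\[
\dot W=(\dv V)\,W+\delta\rho\;\omega(V,\kappa_1Y_1+\kappa_2Y_2).
\]
We have $\dv V\to-d=\gamma-1/\gamma$ exponentially at both ends. Therefore $W\exp(-\int_0^t\dv V)$ tends to $0$ as $t\to-\infty$. As $t\to+\infty$ we have $|V|\sim \mathrm{const}\cdot e^{-t/\gamma}$, so the same expression tends to a non-zero multiple of $I_j$. It follows that
\[
I_j=c_j\int_{\R}\exp\Big(-\int_0^t\dv V\Big)\,\delta\rho\;\omega(V,\kappa_1Y_1+\kappa_2Y_2)\,dt,
\]
where $c_j\ne0$ does not depend on $\kappa$.

In particular, $I_j=\sum_pI_{jp}\kappa_p+O(|\kappa|^2)$. As $d\to0$ we have $\gamma\to1$, $\dv V\to0$ and $\omega(V,\cdot)\to\pm dH$, and the integrands are bounded by $Ce^{-|t|}$. So, up to non-zero factors in its rows, the matrix $(I_{jp})$ tends to $J(1)$. By Lemma \ref{lem:J} it is invertible for small $d$.

Fix such a $d$. By \eqref{A}, as $\beta\to0$,
\[
(A_1,A_2)/\beta\ \longrightarrow\ K\kappa+o(|\kappa|),
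\]
where the matrix $K$ is invertible. Take $\kappa$ to be a small positive multiple of $K^{-1}(1,1)$, and then take $\beta$ small. Both $A_j$ are then small and positive, and their ratio is close to $1$. \qed

\section{Application to the MHD equations}\label{sec:mhd}

In this section we prove Theorem \ref{th:real}. Any smooth divergence-free field $U$ of zero mean gives a steady state $(U,0)$ of \eqref{mhd}, for the force $f=U\cdot\nabla U-\nu\Delta U$. In terms of $w=u-U$, the equations read
\begin{equation}\label{pert}
\partial_tw=\cF w+\PP(b\cdot\nabla b-w\cdot\nabla w),\qquad \partial_tb=\cL b+\curl(w\times b),
\end{equation}
where
\begin{equation}\label{ops}
\cF w=\nu\Delta w-\PP\dv(U\otimes w+w\otimes U),\qquad \cL b=\Delta b+\curl(U\times b).
\end{equation}

Suppose that $\cF$ is stable, and that $\cL$ has a three-dimensional spectral subspace with projection $P$ and is stable on the kernel of $P$. Choose a basis $B_1,B_2,B_3$ of this subspace and put $B(m)=\sum m_pB_p$. Define a matrix $\Lambda$ and a cubic field $C$ by
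\begin{equation}\label{data}
\begin{gathered}
\cL B(m)=B(\Lambda m),\qquad P\curl\big(w(m)\times B(m)\big)=B(C(m)),\\
w(m)=-\cF^{-1}\PP\big(B(m)\cdot\nabla B(m)\big).
\end{gathered}
\end{equation}
If $\Lambda=0$, then the equation on the centre manifold of \eqref{pert} is $\dot m=C(m)+O(|m|^4)$. Our task is to prescribe $\Lambda$ and $C$.

\subsection{Mean-field operators}

A \emph{control} is a pair $a=(S,v)$ of real trigonometric polynomials, where $S(x)$ is a symmetric matrix and $v$ is a divergence-free field of zero mean. We write $aB=SB+v\times B$, and we put
\[
\cL^aB=\Delta B+\curl(B+aB),\qquad \cF^aw=\nu\Delta w-\PP\dv(v\otimes w+w\otimes v).
\]
These operators are limits of operators of the form \eqref{ops}. This is the $\alpha$-effect of dynamo theory \cite{SKR,Chi,Rob}.

Let $\ell_1,\dots,\ell_6$ be the vectors $n_p$ and $n_p+n_q$, $p<q$. The matrices $\ell_j\otimes\ell_j$ form a basis of the symmetric matrices. So there are unique trigonometric polynomials $\varphi_j$ with
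\begin{equation}\label{phi}
\sum_j\varphi_j(x)\,\frac{\ell_j\otimes\ell_j}{|\ell_j|^3}=I+S(x).
\end{equation}
Choose orthonormal vectors $s_j,t_j$ with $s_j\times t_j=\ell_j/|\ell_j|$. For a large integer $N$ put
\begin{equation}\label{UN}
U_N=v+\sqrt N\;\PP\sum_j\big(s_j\cos(N\ell_j\cdot x)+\varphi_j(x)\,t_j\sin(N\ell_j\cdot x)\big).
\end{equation}
Denote by $\cL^a_N$ and $\cF^a_N$ the operators \eqref{ops} with $U=U_N$.

\begin{lemma}\label{lem:hom}
Let $a$ range over a bounded subset of a finite-dimensional space of controls. Let $(\cG_N,\cG)$ be either $(\cL_N^a,\cL^a)$ or $(\cF_N^a,\cF^a)$, and consider $\operatorname{Re}z\ge-\frac12\min(1,\nu)$.
\begin{enumerate}
\item[(i)] The eigenvalues of $\cG_N$ in this half-plane are bounded, uniformly in $a$ and in large $N$.
\item[(ii)] We have $(z-\cG_N)^{-1}\to(z-\cG)^{-1}$ in the norm of operators from $X^{-1}$ to $X^0$. The convergence is uniform on compact sets of pairs $(z,a)$ for which $z$ is not an eigenvalue of $\cG$.
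\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\subsection{Perturbation of the force-free modes}

The eigenvalues of $\cL^0=\curl(1-\curl)$ are $\pm|\xi|-|\xi|^2$, $\xi\in\mathbb Z^3\setminus\{0\}$. Its kernel is $E$, and all other eigenvalues are at most $\sqrt2-2$.

Consider $\cL^{\delta a}$ for small $\delta$. It has a six-dimensional spectral subspace, consisting of the fields
\[
B=e+\delta B^1+O(\delta^2),\qquad e\in E,\quad B^1\perp E .
\]
On this subspace it acts as $\delta M(a)+O(\delta^2)$. Since $\curl$ is self-adjoint and is the identity on $E$, the terms of order $\delta$ give
\[
\langle\tilde e,M(a)e\rangle=\langle\tilde e,ae\rangle\quad(\tilde e\in E),\qquad
\curl B^1-B^1=Q\PP(ae).
\]
The Lorentz force of $B$ and the velocity it drives are therefore
\begin{align*}
\PP(B\cdot\nabla B)&=\PP\big((\curl B-B)\times B\big)=\delta\,\PP\big(Q\PP(ae)\times e\big)+O(\delta^2),\\
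w&=\delta\nu^{-1}(-\Delta)^{-1}\PP\big(Q\PP(ae)\times e\big)+O(\delta^2).
\end{align*}
For $e,\tilde e\in E$ the field $[e\times\tilde e]$ is divergence-free, and all its frequencies satisfy $|\xi|^2=2$. Hence
\begin{equation}\label{cubic}
\langle\tilde e,\curl(w\times B)\rangle=\langle w,e\times\tilde e\rangle+O(\delta^2)
=\frac{\delta}{2\nu}\big\langle ae,\,Q\PP\big(e\times[e\times\tilde e]\big)\big\rangle+O(\delta^2).
\end{equation}
Taking $e=e(m)$ and $\tilde e=e_j'$, we are led to the cubic forms
\[
p_j(m)=\big\langle ae(m),\,Q\PP\big(e(m)\times[e(m)\times e_j']\big)\big\rangle,\qquad j=1,2,3 .
\]
The field $e_j\times e_j'$ is constant and $v$ has zero mean. So for every control
\begin{equation}\label{constr}
p_j(n_j)=0,\qquad \langle e_j,Me_j'\rangle=\langle e_j',Me_j\rangle,\qquad j=1,2,3 .
\end{equation}
The next lemma says that there are no other restrictions.

\begin{lemma}\label{lem:onto}
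The linear map $a\mapsto(M(a),p_1,p_2,p_3)$ is onto the space of operators on $E$ and triples of cubic forms that satisfy \eqref{constr}.
\end{lemma}

\begin{proof}
A linear functional on this space is represented by two objects. The first is an operator $M'$ that satisfies \eqref{constr}. The second is a set of numbers $\tau^j_{ikl}$, symmetric in $i,k,l$, with $\tau^j_{jjj}=0$. Suppose that the functional vanishes for every control. We must show that $\tau=0$ and $M'=0$.

The value of the functional at $a$ is $\sum_i\big(\langle g_i,ae_i\rangle+\langle g_i',ae_i'\rangle\big)$, where
\[
g_i=M'e_i+Q\PP\sum_{j,k,l}\tau^j_{ikl}\,e_k\times[e_l\times e_j'],\qquad g_i'=M'e_i' .
\]
Since $S$ is arbitrary,
\begin{equation}\label{rel}
\sym\sum_i\big(g_i\otimes e_i+g_i'\otimes e_i'\big)=0 .
\end{equation}

Choose signs $\sigma_p=\pm1$ and put $\xi_p=\sigma_pn_p$. Let $h_p$ be the Fourier coefficient of $e_p$ at $\xi_p$:
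\[
2h_1=(0,-\ii\sigma_1,1),\qquad 2h_2=(1,0,-\ii\sigma_2),\qquad 2h_3=(-\ii\sigma_3,1,0).
\]
The coefficient of $e_p'$ is $\ii\sigma_ph_p$. We have $\ii\xi_p\times h_p=h_p$ and $h_p\cdot h_p=0$. For $p\ne q$ we have $h_p\cdot h_q\ne0$ and $h_p\cdot\xi_q\ne0$. The determinant of $(2h_1,2h_2,2h_3)$ is $1+\ii\sigma_1\sigma_2\sigma_3$, so the $h_p$ form a basis of $\mathbb C^3$.

Fix $p\ne q$ and put $\xi=2\xi_p+\xi_q$. The coefficient of $g_i$ at $\xi$ comes from the terms with $(k,l,j)=(p,p,q)$ and $(p,q,p)$. The term with $(k,l,j)=(q,p,p)$ vanishes. Using $h_p\times(h_p\times h_q)=(h_p\cdot h_q)h_p$, we find
\begin{equation}\label{coef}
\hat g_i(\xi)=\ii\,\big(\sigma_q\tau^q_{ipp}-\sigma_p\tau^p_{ipq}\big)(h_p\cdot h_q)\,y,\qquad
y=h_p-\tfrac15(h_p\cdot\xi_q)\,\xi .
\end{equation}
Since $(h_p\times h_q)\cdot\xi=-\ii\,h_p\cdot h_q\neq0$, the vector $y$ does not lie in the span of $h_p$ and $h_q$.

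Now take the coefficient of \eqref{rel} at the frequency $\xi+\xi_i$, which has $\ell^1$-norm $4$. The frequencies of $g_k$ have $\ell^1$-norm at most $3$, and those of $g_k'$ have norm $1$. So the relation reads
\[
\sym\sum_kx_k\otimes h_k=0,\qquad x_k=\hat g_k(\xi+\xi_i-\xi_k).
\]
It follows that $x_k=\sum_lt_{kl}h_l$ with a skew-symmetric matrix $t$. Let $r$ be the index different from $p$ and $q$. If $i=r$, then $t_{ir}=0$ by skew-symmetry. If $i\ne r$, then $\xi+\xi_i-\xi_r$ has norm $5$, so $x_r=0$, and again $t_{ir}=0$. In both cases $x_i=\hat g_i(\xi)$ lies in the span of $h_p$ and $h_q$. By \eqref{coef} it vanishes.

Both signs $\sigma_q$ are allowed. Hence $\tau^q_{ipp}=\tau^p_{ipq}=0$ for all $i$ and all $p\ne q$. Up to permutation of the lower indices, these are all the components of $\tau$ other than $\tau^j_{jjj}$. So $\tau=0$.

It remains to treat $M'$. The symmetric products of the six exponentials $h_pe^{\ii\xi_p\cdot x}$ are linearly independent. Indeed, those with non-zero frequency have distinct frequencies, and the other three are non-zero multiples of the matrices $I-n_p\otimes n_p$. So \eqref{rel} shows that $M'$ is skew-symmetric. Since $v$ is arbitrary, the divergence-free field $\sum_i(e_i\times g_i+e_i'\times g_i')$ is constant. As $h_p\times h_q\ne0$, the entries of $M'$ that couple different indices $p,q$ vanish. The remaining entries vanish by \eqref{constr}.
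\end{proof}

From now on the controls are taken from a finite-dimensional space on which the map of Lemma \ref{lem:onto} is already onto.

\subsection{Prescribing the cubic terms}

\begin{lemma}\label{lem:mf}
Given $C^0$ and $\theta>0$, there are a control $a_*$ and $c>0$ such that the data \eqref{data} of the pair $(\cL^a,\cF^a)$ are defined for $a$ near $a_*$ and have the following properties. The map $a\mapsto\Lambda(a)$ is a submersion at $a_*$, with $\Lambda(a_*)=0$. Moreover, $\|B_p-e_p\|<\theta$, and the coefficients of $C/c-C^0$ are smaller than $\theta$ in absolute value.
\end{lemma}

\begin{proof}
We first show that, after an arbitrarily small change of $C^0$, there are $3\times3$ matrices $T$ and $Z$ such that
\begin{equation}\label{TZ}
(TC^0)_j(n_j)=0,\qquad Z_{jj}=0\quad(j=1,2,3),\qquad TZ\text{ is stable}.
\end{equation}
Let the $j$th row of $T$ be $C^0(n_j)\times y_j$, with $y_j\in\R^3$. Then the first condition holds. Let $\Pi$ be the matrix of a cyclic permutation. The leading principal minors $D_1,D_2,D_3$ of $T\Pi$ are polynomials in $(C^0,y)$. They do not vanish identically, because every vector is a cross product. So we may assume that all three are non-zero. Put
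\[
Z=\Pi\,\mathrm{diag}(d_1,\varsigma d_2,\varsigma^2d_3),\qquad d_k=\pm1 .
\]
As $\varsigma\to+0$, the eigenvalues of $TZ$ are asymptotic to $\varsigma^{k-1}d_kD_k/D_{k-1}$, where $D_0=1$. A suitable choice of the signs $d_k$ gives \eqref{TZ}. (This device is due to Fisher and Fuller \cite{FF}.)

Write the elements of $E$ as $\sum m_pe_p+\sum z_pe_p'$. For $R\ge1$, Lemma \ref{lem:onto} and \eqref{TZ} give a control $a^R$, bounded uniformly in $R$, with
\[
M(a^R)=\begin{pmatrix}0&-Z\\0&TZ/R\end{pmatrix},\qquad (p_1,p_2,p_3)=TC^0 .
\]
This matrix has the kernel $\{z=0\}$, and its other three eigenvalues are stable. Its spectral projection onto the kernel is $(m,z)\mapsto m+RT^{-1}z$.

The operator $\delta^{-1}\cL^{\delta a}$, restricted to its six-dimensional spectral subspace, depends smoothly on $(\delta,a)$ and equals $M(a)$ at $\delta=0$. For $(\delta,a)$ near $(0,a^R)$ it has a three-dimensional spectral subspace close to $\{z=0\}$. We take the spectral projections of the $e_p$ as its basis. The corresponding $3\times3$ matrix vanishes at $(0,a^R)$. If the upper left block of $M$ is changed, this matrix changes by the same amount to first order. That block is free, by Lemma \ref{lem:onto}, so the matrix is a submersion as a function of $a$. The implicit function theorem gives a control $a(\delta)=a^R+O(\delta)$ at which it vanishes.

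Put $a_*=\delta a(\delta)$, with $\delta>0$ small. The rest of the spectrum of $\cL^{a_*}$ is stable, and so is $\cF^{a_*}$. Also $B_p=e_p+O(\delta)$. By \eqref{cubic},
\[
C=\frac{\delta}{2\nu}\big(\tilde p+RT^{-1}p+O(\delta)\big)=\frac{\delta R}{2\nu}\big(C^0+\tilde p/R+O(\delta)\big).
\]
Here the cubic forms $\tilde p_j$ are defined like $p_j$, with $e_j$ in place of $e_j'$, and they are bounded uniformly in $R$. It remains to take $R$ large, then $\delta$ small, and $c=\delta R/(2\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:real}}

Take $a_*$ and $c$ from Lemma \ref{lem:mf}, with a small tolerance. Restrict $a$ to a small closed nine-dimensional ball $\mathcal B$, centred at $a_*$, on which $\Lambda$ is a diffeomorphism onto its image.

By Lemma \ref{lem:hom}, for large $N$ and all $a\in\mathcal B$ the operator $\cF_N^a$ is stable. The operator $\cL_N^a$ has a spectral projection $P_N$ of rank three and is stable on its kernel. Furthermore,
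\[
P_N\to P,\qquad \cL_N^aP_N\to\cL^aP,\qquad (\cF_N^a)^{-1}\to(\cF^a)^{-1}
\]
as operators from $X^{-1}$ to $X^0$, uniformly on $\mathcal B$. Use the basis $P_NB_p$, which converges to $B_p$ in $X^0$. The two quadratic operations in \eqref{data} are continuous from $X^0\times X^0$ to $X^{-1}$. So the data $(\Lambda_N,C_N)$ of the pair $(\cL_N^a,\cF_N^a)$ converge to $(\Lambda,C)$ uniformly on $\mathcal B$.

Fix a large $N$. By Brouwer's degree, $\Lambda_N(\mathcal B)$ contains a neighbourhood of $0$. For small $\varepsilon$ choose $a_\varepsilon\in\mathcal B$ with
\[
\Lambda_N(a_\varepsilon)=c\,\varepsilon^2\Lambda^0 .
\]
Along a sequence $\varepsilon\to0$ we have $a_\varepsilon\to a_0$, where $\Lambda_N(a_0)=0$.

System \eqref{pert} is a semilinear parabolic equation in $H^1$ with a smooth nonlinearity. We apply the centre manifold theorem at $a_0$, with parameters and with the symmetry $b\mapsto-b$ \cite[Chapter 6]{Hen}, \cite[Chapter 2]{HI}. It gives a symmetric $C^r$ manifold, which attracts exponentially and with asymptotic phase. We may assume $r\ge4$. On this manifold $b=P_NB(m)+O(|m|^2)$, and
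\[
\dot m=\Lambda_N(a)m+C_N(a_0)(m)+O\big(|a-a_0|\,|m|^3+|m|^4\big).
\]
Take $a=a_\varepsilon$, replace $m$ by $\varepsilon m$, and use $c\,\varepsilon^2t$ as the new time. On $|m|<2$, the resulting vector field converges in $C^r$ to $\Lambda^0m+C_N(a_0)(m)/c$. This is as close as we wish to $\Lambda^0m+C^0(m)$. The force $f=U_N\cdot\nabla U_N-\nu\Delta U_N$ is a trigonometric polynomial.

Finally, $\cF_N^a$ is invertible, so the steady flow depends smoothly on $f\in L^2$. Including $f$ among the parameters of the centre manifold proves the last claim of the theorem. \qed

\begin{remark}
If $\nu/\eta$ is large enough, the flow $U$ in Theorem \ref{th:main} can be chosen to attract \emph{all} Leray solutions of the Navier--Stokes equations. To see this, carry out the construction with $\Delta$ in place of $\cF^a$ and $\cF^a_N$. The resulting $N$ and $\mathcal B$ do not depend on $\nu$. Since $\nu^{-1}\cF_N^a\to\Delta$ as $\nu\to\infty$ with $N$ fixed, they serve for all large $\nu$. Once $\nu>\|\nabla U\|_{L^\infty}$, global stability follows from the energy inequality.
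\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:hom}}

Write $\cG_N=\nu_0\Delta+K_N$, where $\nu_0$ is $1$ or $\nu$. In the half-plane under consideration,
\[
\big|z+\nu_0|\xi|^2\big|\ge c\,(|z|+|\xi|^2)\qquad(\xi\ne0).
\]
The equation $(z-\cG_N)u=g$ is equivalent to
\begin{equation}\label{fix}
u=T_Nu+(z-\nu_0\Delta)^{-1}g,\qquad T_N=(z-\nu_0\Delta)^{-1}K_N .
\end{equation}

\emph{Uniform bounds.} The field $U_N$ has a bounded number of Fourier modes. Those of $v$ have bounded frequency and amplitude. The others have frequency $\pm N\ell_j+O(1)$ and amplitude $O(\sqrt N)$.

A mode $k$ of $U_N$ takes the frequency $\xi$ to $\xi'=\xi+k$. The corresponding entry of $K_N$ is at most $C|\hat U_N(k)||\xi'|$. For the high modes, $\max(|\xi|,|\xi'|)\ge cN$. So, in the norm of $X^{1/2}$, every entry of $T_N$ is at most
\[
C\,\frac{|\hat U_N(k)|}{|\xi|^{1/2}|\xi'|^{1/2}}\cdot\frac{|\xi'|^2}{|z|+|\xi'|^2}
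\ \le\ \frac{C}{\min(|\xi|,|\xi'|)^{1/2}}\cdot\frac{|\xi'|^2}{|z|+|\xi'|^2}.
\]
Let $\pi$ be the projection onto the frequencies $|\xi|\le L$. Fix $L$, independent of $N$, so large that $(1-\pi)T_N(1-\pi)$ has norm at most $1/2$. Then \eqref{fix} gives
\begin{equation}\label{apr}
\|u\|_{1/2}\le C\big(\|\pi u\|_{1/2}+\|g\|_{-1}\big),\qquad
\|\pi u\|_{1/2}\le\frac{C}{1+|z|}\big(\|u\|_{1/2}+\|g\|_{-1}\big).
\end{equation}
Taking $g=0$ proves (i).

\emph{Passage to the limit.} Let $N\to\infty$ along a sequence on which $(z,a)$ converges. Let $(z-\cG_N)u_N=g_N$, with $u_N$ bounded in $X^{1/2}$ and $g_N$ bounded in $X^{-1}$. After passing to a subsequence, $u_N\to u$ in $X^0$ and $g_N\to g$ coefficientwise. We claim that $(z-\cG)u=g$.

Fix $\xi$. Apart from the term containing $v$, the coefficient of $K_Nu_N$ at $\xi$ involves only finitely many coefficients of $u_N$, at frequencies $\pm N\ell_j+O(1)$. We compute these coefficients from \eqref{fix}.
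\begin{itemize}
\item The term with $g_N$ contributes $O(N^{-1})$.
\item The modes of $u_N$ with frequency of order $N$ have size $O(N^{-1/2})$, so they also contribute $O(N^{-1})$.
\item The modes of bounded frequency give the main term, of order $N^{-1/2}$. Replacing the projection $\PP$ in \eqref{UN} by the identity changes it by $O(N^{-3/2})$.
\end{itemize}
To write the main term, put $\psi_j=s_j\cos\vartheta+\varphi_jt_j\sin\vartheta$ with $\vartheta=N\ell_j\cdot x$. Up to $o(N^{-1/2})$, the coefficients in question are those of
\[
\pm\frac{1}{\nu_0\sqrt N}\sum_j\frac{\ell_j\cdot u}{|\ell_j|^2}\,\partial_\vartheta\psi_j,
\]
with the sign $+$ for $\cL^a_N$ and $-$ for $\cF^a_N$. They are then multiplied by the coefficients of $\sqrt N\psi_j$, so the errors disappear in the limit.

In the magnetic case, $\psi_j\times\partial_\vartheta\psi_j=\varphi_j\ell_j/|\ell_j|$. By \eqref{phi}, the coefficients of $U_N\times u_N$ converge to those of $(I+S)u+v\times u$.

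In the fluid case, $\psi_j\otimes\partial_\vartheta\psi_j+\partial_\vartheta\psi_j\otimes\psi_j=\partial_\vartheta(\psi_j\otimes\psi_j)$ has zero mean in $\vartheta$. So only the term containing $v$ survives. This proves the claim.

\emph{Proof of (ii).} Suppose that the limiting value of $z$ is not an eigenvalue of $\cG$. If we had $\|u_N\|_{1/2}=1$ and $\|g_N\|_{-1}\to0$, then \eqref{apr} would give $\pi u\ne0$, and by the claim $u$ would be an eigenfunction. This is impossible. Hence $\|u_N\|_{1/2}\le C\|g_N\|_{-1}$ for large $N$, and $z-\cG_N$ is invertible by the Fredholm alternative.

Now let $g_N$ be bounded in $X^{-1}$. By the claim, along a subsequence, $(z-\cG_N)^{-1}g_N$ converges in $X^0$ to $(z-\cG)^{-1}g$. The operator $(z-\cG)^{-1}$ maps $X^{-1}$ boundedly into $X^1$, so $(z-\cG)^{-1}g_N$ has the same limit. As the sequences were arbitrary, the convergence holds in operator norm and is uniform. \qed

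\end{document}
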